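\documentclass[11pt]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[title]{appendix}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bS}{\mathbb S}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\ww}{{\mathbf w}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\bfe}{{\mathbf e}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\UU}{{\mathbf U}}
\newcommand{\VV}{{\mathbf V}}
\newcommand{\WW}{{\mathbf W}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\vp}{\boldsymbol{\varphi}}
\newcommand{\ph}{\boldsymbol{\phi}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
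\newcommand{\dive}{{\rm div}\,}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}

\begin{document}

\title{Homogenization of evolutionary non-Newtonian flows in perforated domains: nonlinear Brinkman's law for holes of critical size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-dependent equations of an incompressible non-Newtonian fluid, with growth exponent $\frac85<r<3$, in a three dimensional domain containing many holes. For holes of critical size $\e^{3/(3-r)}$ at mutual distance $\e$, we prove that finite energy weak solutions converge, along subsequences, to solutions of a nonlinear Brinkman system. The friction term is the drag in a steady exterior problem for the high-shear limit of the stress tensor. Smaller holes do not affect the limit equations. The data may be large, the stress need not have a potential, and the holes may have different sizes or be placed independently at random. The proof does not use an energy equality, which is not known for $r<\frac{11}5$. It rests on a blow-up in space and time around a typical hole and on a Liouville theorem for ancient solutions of the nonlinear Stokes system in an exterior domain.
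\end{abstract}

\section{Introduction}

A fluid moving through a cloud of tiny obstacles loses a little momentum to each of them. The task of homogenization is to replace these many small forces by one effective term in a domain without obstacles. For a Newtonian fluid this term is found by superposing Stokes flows. If the viscosity depends on the shear rate, there is no superposition principle, and one has to determine the actual flow near the obstacles, where the shear rate tends to infinity.

We do this for the evolutionary system
\begin{equation}\label{NS}
\begin{cases}
\partial_t\uu_\e+\dive(\uu_\e\otimes\uu_\e)-\dive\bS(D\uu_\e)+\nabla p_\e=\ff,\quad \dive\uu_\e=0 & \text{in }(0,T)\times\Omega_\e,\\
\uu_\e=0 & \text{on }(0,T)\times\partial\Omega_\e,\\
\uu_\e(0)=\uu_{0,\e} & \text{in }\Omega_\e .
\end{cases}
\end{equation}
The unknowns are the velocity $\uu_\e$ and the pressure $p_\e$, and $D\uu_\e$ is the symmetric part of $\nabla\uu_\e$. The stress $\bS$ maps the space $\mathbb M$ of symmetric $3\times3$ matrices into itself. We use the following hypotheses, in which $1<r<3$ and $c_0,c_1>0$.
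\begin{itemize}
\item[(S1)] Monotonicity: $\bS$ is continuous, $\bS(0)=0$, and $(\bS(A)-\bS(B)):(A-B)>0$ for $A\ne B$.
\item[(S2)] Growth and coercivity: $|\bS(A)|\le c_0(1+|A|^{r-1})$ and $\bS(A):A\ge c_1|A|^r-c_0$.
\item[(S3)] High-shear limit: as $a\to0+$, the maps $\bS_a(A):=a^{r-1}\bS(A/a)$ converge locally uniformly to a strictly monotone map $\bS_\infty$.
\end{itemize}
The $r$-structure of \cite{LQZ} implies (S1) and (S2). Hypothesis (S3) is needed only for holes of critical size. All three hold for the power law and the Carreau--Yasuda law
\begin{equation}\label{examples}
\bS(A)=\mu_0(\delta+|A|)^{q-2}A+\mu_1A,\qquad \bS(A)=\mu_0(\delta^2+|A|^2)^{\frac{q-2}2}A+\mu_1A,
\end{equation}
with $1<q<3$, $\mu_0>0$ and $\delta,\mu_1\ge0$. If $\mu_1=0$ or $q>2$, then $r=q$ and $\bS_\infty(A)=\mu_0|A|^{r-2}A$. If $\mu_1>0$ and $q<2$, then $r=2$ and $\bS_\infty(A)=\mu_1A$.

\medskip

We turn to the geometry. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $\e$ run through a sequence tending to zero, and let
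$$\Omega_\e=\Omega\setminus\bigcup_{k\in K_\e}\cT_k,\qquad K_\e\text{ finite}.$$
The hole $\cT_k$ has center $x_k$ and size $a_k$. These depend on $\e$, which we omit from the notation.
\begin{itemize}
\item[(H1)] $\cT_k$ is a compact subset of $B(x_k,a_k)$. The balls $O_k:=B(x_k,2a_k)$ are disjoint and compactly contained in $\Omega$. Moreover,
$$\bar a_\e:=\max_k a_k\to0,\qquad \Lambda_\e:=\sum_k a_k^{3-r}\le C.$$
\end{itemize}
The number $\Lambda_\e$ controls the $r$-capacity of the holes, and we speak of \emph{small holes} if $\Lambda_\e\to0$. For \emph{critical holes} we need to know their shape and distribution. We surround each center by the cell
$$\cC_k=B(x_k,\rho_k),\qquad \rho_k=\min\Big\{a_k^{1-r/3},\ {\rm dist}(x_k,\partial\Omega),\ \tfrac12\min_{j\ne k}|x_j-x_k|\Big\}.$$
The cells are disjoint subsets of $\Omega$, and by (H1) the cell $\cC_k$ meets no hole other than $\cT_k$.
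\begin{itemize}
\item[(H2)] $\cT_k=x_k+a_k\cT$, where $\cT\subset B(0,1)$ is the closure of a fixed Lipschitz domain and $\cE:=\R^3\setminus\cT$ is connected. The measures $\sum_k a_k^{3-r}\delta_{x_k}$ converge weakly-$*$ on $\overline\Omega$ to $n(x)\dx$, with $n\in L^\infty(\Omega)$.
\item[(H3)] Few holes are crowded: with $K_\e^\theta=\{k\in K_\e:\rho_k^3\ge\theta a_k^{3-r}\}$,
$$b(\theta):=\limsup_{\e\to0}\sum_{k\notin K_\e^\theta}a_k^{3-r}\to0\quad\text{as }\theta\to0.$$
\end{itemize}
The standard example is the geometry of \cite{LQZ}. There, each cube of an $\e$-grid that lies inside $\Omega$ contains one hole of size $\e^\alpha$, at a distance of order $\e$ from the faces of the cube. These holes are small if $\alpha>\frac3{3-r}$. If $\alpha=\frac3{3-r}$, they satisfy (H1)--(H3) with $n=1$.

\medskip

Let us describe earlier work, starting with Newtonian fluids. After Tartar's derivation of Darcy's law \cite{Tar} and the work of Cioranescu and Murat \cite{CM} on the Laplace equation, Allaire \cite{All} found three regimes for steady flows. Large holes lead to Darcy's law, critical holes lead to Brinkman's law, and small holes disappear in the limit. Non-periodic and random critical holes were treated in \cite{DGR,GH}, among other papers. For the evolutionary Navier--Stokes equations, the critical case is due to Feireisl, Namlyeyeva and Ne\v{c}asov\'a \cite{FNN}, and the other two dilute cases to Lu and Yang \cite{LY}. The derivations of Brinkman's law use the linearity of the viscous term to move all derivatives onto an oscillating test function.

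For non-Newtonian fluids, most results concern Darcy's regime; see Bourgeat and Mikeli\'c \cite{BM}, Lu and Qian \cite{LQ}, and H\"ofer, Lu and Oschmann \cite{HLO}. The two papers closest to ours both deal with steady flows. Fratrovi\'c and Maru\v{s}i\'c-Paloka \cite{FM} obtained a nonlinear Brinkman law for the power-law Stokes system with periodic holes of critical size. They use $\Gamma$-convergence, so the flow has to minimize an energy. Lu, Qian and Zhang \cite{LQZ} allow a general monotone stress and the convective term. They show that holes of size $\e^\alpha$, $\alpha>3$, disappear in the limit if $\frac{6(\alpha-1)}{4\alpha-5}<r<3-\frac3\alpha$. Without the divergence constraint, nonlinear capacitary terms in elliptic problems are classical; see \cite{DM,AB}.

Here we determine the limit of the evolutionary problem \eqref{NS} for both critical and small holes. We are not aware of an earlier result on either case for a nonlinear stress tensor.

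\subsection{Notations}

We write $Q=(0,T)\times\Omega$, $B_R=B(0,R)$, $r'=\frac r{r-1}$ and $r^*=\frac{3r}{3-r}$. Velocities and data are extended by zero outside their domains, in space and in time, with no change of symbol. The norm of $L^q(\R^3)$ is $\|\cdot\|_q$, the mean of $v$ over a set $G$ is $\langle v\rangle_G$, and $\mathbb P$ is the Leray projection on $\R^3$. For an open set $G$, we denote by $\cV(G)$ the solenoidal fields in $C_c^\infty(G;\R^3)$. An equation containing the term $\nabla p$ is always understood as tested with smooth, compactly supported, solenoidal fields. Constants $C$ do not depend on $\e$ or $k$. Finally, we set
$$[\vv]_k(t)=\langle\vv(t)\rangle_{\cC_k},\qquad \int h\,{\rm d}\nu_\e=\sum_{k\in K_\e}a_k^{3-r}\int_0^Th_k(t)\dt .$$
Thus $\nu_\e$ is a measure on $(0,T)\times K_\e$ of total mass $T\Lambda_\e\le C$.

Given $\xi\in\R^3$, let $\WW_\xi$ be the steady flow past the model hole:
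\begin{equation}\label{ext}
\begin{cases}
-\dive\bS_\infty(D\WW_\xi)+\nabla p=0\quad\text{in }\cE,\qquad \dive\WW_\xi=0,\\
\WW_\xi=0\ \text{ on }\cT,\qquad \WW_\xi-\xi\in L^{r^*}(\R^3),\qquad\nabla\WW_\xi\in L^r(\R^3).
\end{cases}
\end{equation}
Its drag $\FF(\xi)\in\R^3$ is given by
\begin{equation}\label{drag}
\FF(\xi)\cdot\eta=\int_{\cE}\bS_\infty(D\WW_\xi):D\WW_\eta\dy,\qquad\eta\in\R^3.
\end{equation}
By Proposition \ref{prop-ext}, $\FF$ is well defined, continuous, strictly monotone and positively homogeneous of degree $r-1$. The \emph{nonlinear Brinkman system} is
\begin{equation}\label{Br}
\begin{cases}
\partial_t\uu+\dive(\uu\otimes\uu)-\dive\bS(D\uu)+n\,\FF(\uu)+\nabla p=\ff,\quad\dive\uu=0&\text{in }Q,\\
\uu=0\ \text{ on }(0,T)\times\partial\Omega,\qquad\uu(0)=\uu_0 .
\end{cases}
\end{equation}

\begin{defi}\label{def-weak}
A field $\uu$ is a finite energy weak solution of \eqref{Br} if
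\begin{itemize}
\item $\uu\in L^\infty(0,T;L^2(\Omega))\cap L^r(0,T;W_0^{1,r}(\Omega))$ and $\dive\uu=0$;
\item for all solenoidal $\vp\in C_c^\infty([0,T)\times\Omega;\R^3)$,
$$\int_Q-\uu\cdot\partial_t\vp+\big(\bS(D\uu)-\uu\otimes\uu\big):\nabla\vp+\big(n\FF(\uu)-\ff\big)\cdot\vp\dx\dt=\int_\Omega\uu_0\cdot\vp(0)\dx;$$
\item for almost all $\tau\in(0,T)$,
$$\tfrac12\|\uu(\tau)\|_2^2+\int_0^\tau\!\!\int_\Omega\bS(D\uu):D\uu+n\FF(\uu)\cdot\uu\dx\dt\le\tfrac12\|\uu_0\|_2^2+\int_0^\tau\!\!\int_\Omega\ff\cdot\uu\dx\dt .$$
\end{itemize}
For \eqref{NS} we use the same definition with $\Omega_\e$, $\uu_{0,\e}$ and $n=0$.
\end{defi}

Throughout, $\ff\in L^2(Q)$, the datum $\uu_{0,\e}$ lies in the $L^2$-closure of $\cV(\Omega_\e)$, and $\uu_{0,\e}\to\uu_0$ in $L^2(\Omega)$. Solutions of \eqref{NS} were constructed by Wolf \cite{Wolf} for $r>\frac85$, and by Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} for $r>\frac65$.

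\subsection{Main results}

In the statements below, $\uu_\e$ is any finite energy weak solution of \eqref{NS}.

\begin{theorem}[small holes]\label{thm-small}
Let $\frac85<r<3$. Assume {\rm(S1), (S2), (H1)} and $\Lambda_\e\to0$. Then, along a subsequence,
\begin{equation}\label{conv}
\begin{aligned}
&\uu_\e\to\uu\quad\text{weakly-$*$ in }L^\infty(0,T;L^2(\Omega))\text{ and weakly in }L^r(0,T;W_0^{1,r}(\Omega)),\\
&\uu_\e\to\uu\quad\text{strongly in }L^q(0,T;W_0^{1,q}(\Omega))\text{ for all }1\le q<r,
\end{aligned}
\end{equation}
and $\uu$ is a finite energy weak solution of \eqref{Br} with $n=0$.
\end{theorem}

\begin{theorem}[critical holes]\label{thm-crit}
Let $\frac85<r<3$. Assume {\rm(S1)--(S3)} and {\rm(H1)--(H3)}. Then \eqref{conv} holds along a subsequence, and:
\begin{enumerate}[(i)]
\item $\uu$ is a finite energy weak solution of the nonlinear Brinkman system \eqref{Br}.
\item Near most holes and at most times, the flow is close to the steady exterior flow. Precisely, for all $R,\lambda>0$,
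$$\nu_\e\Big\{(t,k):\ \big\|\uu_\e(t,x_k+a_k\,\cdot\,)-\WW_{[\uu]_k(t)}\big\|_{W^{1,1}(B_R)}>\lambda\Big\}\to0 .$$
\end{enumerate}
\end{theorem}

\begin{corollary}[random holes]\label{cor-random}
Let $\frac85<r<3$, assume {\rm(S1)--(S3)}, and let $\cT$ be as in {\rm(H2)}. Let $x_1,x_2,\dots$ be independent random points of $\Omega$ with a common bounded density $n_0$. Fix $\Lambda>0$, and for $N\in\mathbb N$ put $\e=N^{-1/3}$ and $a=(\Lambda/N)^{1/(3-r)}$. Take as holes the sets $x_k+a\cT$ with $k\le N$ and ${\rm dist}(x_k,\partial\Omega)>2a$. Then, almost surely, the conclusions of Theorem \ref{thm-crit} hold with $n=\Lambda n_0$.
\end{corollary}

\begin{remark}\label{rem-main}
We comment on the results and on the method.
\begin{itemize}
\item In the grid example, the theorems cover all $\alpha\ge\frac3{3-r}$. For $1<\alpha<\frac3{3-r}$, the Poincar\'e inequality in perforated domains (see \cite{HLO}) forces $\uu_\e\to0$. So $\alpha=\frac3{3-r}$ is the exact threshold.

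\item The bulk stress in \eqref{Br} is $\bS$, while the friction depends only on $\bS_\infty$. Let $\cT$ be a ball of radius $\varrho$. For $\bS_\infty(A)=\mu_0|A|^{r-2}A$, symmetry and scaling give $\FF(\xi)=c_r\mu_0\varrho^{3-r}|\xi|^{r-2}\xi$. For \eqref{examples} with $\mu_1>0$ and any $1<q<2$, the friction is linear: $\FF(\xi)=3\pi\mu_1\varrho\,\xi$.

\item Minty's argument with correctors needs an energy equality for the limit. This is not known for $r<\frac{11}5$, a range which contains all shear thinning laws. Lipschitz truncation avoids the energy equality, but it discards the sets where $\nabla\uu_\e$ is large, and the drag is produced on those sets. We therefore blow up around a typical pair $(t,k)$, with length scale $a_k$ and time scale $a_k^r$. The convective term disappears, and the limit is an ancient solution of the nonlinear Stokes system in $\cE$. Theorem \ref{thm-Liouville} shows that it is steady. This identifies the drag and gives its strong convergence in time. Only then do we apply the Lipschitz truncation in the bulk.

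\item The condition $r>\frac85$ serves to bound $(\uu_\e\cdot\nabla)\uu_\e$ in $L^\sigma(Q)$ for some $\sigma>1$. We do not know whether the theorems hold for $\frac65<r\le\frac85$, and our compactness argument gives no rate. Steady solutions bounded in $W_0^{1,r}(\Omega)$ satisfy the $L^\sigma$ bound as soon as $r>\frac32$. For them the same proof, with $L^{r^*}$ in place of $L^{5r/3}$ in Section \ref{sec-est}, gives the limit equations for all $\frac32<r<3$.
\end{itemize}
\end{remark}

Section \ref{sec-pre} collects the tools. In Section \ref{sec-small} we extend the equations across the holes, reduce both theorems to the convergence of the drag, and prove Theorem \ref{thm-small}. Section \ref{sec-ext} treats the exterior problem and contains the Liouville theorem. Theorem \ref{thm-crit} is proved in Section \ref{sec-crit}. The appendices contain the proofs of a local compactness lemma and of Corollary \ref{cor-random}.

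\section{Preliminaries}\label{sec-pre}

In this section $\frac65<r<3$, and (S1) and (S2) hold.

\subsection{A solenoidal cut-off}

Let $\mathcal A=B_2\setminus\overline{B_1}$. We need the following properties of the Bogovskii operator; see \cite[Theorem 10.11]{FN} or \cite[Section III.3]{Galdi}.

\begin{proposition}\label{prop-bog}
There is a linear operator $\mathcal B$, mapping the functions in $C_c^\infty(\mathcal A)$ of mean zero into $C_c^\infty(\mathcal A;\R^3)$, such that $\dive\mathcal Bf=f$ and, for $1<q<\infty$ and $j\ge0$,
$$\|\mathcal Bf\|_{W^{j+1,q}}\le C\|f\|_{W^{j,q}},\qquad\|\mathcal B(\dive\mathbf h)\|_{L^q}\le C\|\mathbf h\|_{L^q}\quad\text{for }\mathbf h\in C_c^\infty(\mathcal A;\R^3).$$
In particular, $\mathcal B$ extends to a bounded operator from the functions in $L^q(\mathcal A)$ of mean zero into $W_0^{1,q}(\mathcal A;\R^3)$.
\end{proposition}

Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline{B_1}$. If $\vv$ is solenoidal in $B_2$, then $\nabla\zeta\cdot\vv=\dive(\zeta\vv)$ has mean zero, and we define
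$$L\vv=\zeta\vv-\mathcal B(\nabla\zeta\cdot\vv).$$
This field is solenoidal, equals $\vv$ in $B_1$, vanishes outside $B_2$, and is smooth if $\vv$ is smooth. We shall also apply $L$ to constant vectors.

\begin{lemma}\label{lem-L}
Let $1<q<\infty$.
\begin{enumerate}[(i)]
\item $\|L\vv\|_{L^q(\mathcal A)}\le C\|\vv\|_{L^q(\mathcal A)}$ and $\|\nabla L\vv\|_{L^q(\mathcal A)}\le C\|\vv\|_{W^{1,q}(\mathcal A)}$. The first bound also holds for $q=\infty$.
\item There is a linear operator $L'$, independent of $q$, such that $\int_{B_2}\vv\cdot L\ph=\int_{B_2}L'\vv\cdot\ph$ for all $\vv\in L^q(B_2)$ and all solenoidal $\ph\in C^\infty(\overline{B_2})$, and
$$\|L'\vv\|_{L^q(B_2)}\le C\|\vv\|_{L^q(B_2)},\qquad\|L'\vv\|_{W_0^{1,q}(B_2)}\le C\|\nabla\vv\|_{L^q(B_2)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Proposition \ref{prop-bog} and the embedding $W^{1,4}\subset L^\infty$. For (ii), let $\mathcal B^*$ be the adjoint of $\mathcal B$, with values of mean zero. By duality, the two bounds in Proposition \ref{prop-bog} show that $\mathcal B^*:L^q(\mathcal A;\R^3)\to W^{1,q}(\mathcal A)$ is bounded. The field $L\ph$ is solenoidal with compact support, so its integral is zero. We may therefore replace $\vv$ by $\vv_0=\vv-\langle\vv\rangle_{B_2}$ and take $L'\vv=\zeta\vv_0-(\mathcal B^*\vv_0)\nabla\zeta$. The bounds follow, the second one by Poincar\'e's inequality.
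\end{proof}

We denote by $L_{x_0,\rho}$ and $L'_{x_0,\rho}$ the operators on $B(x_0,2\rho)$ obtained by the change of variables $x=x_0+\rho y$. We abbreviate $L_k=L_{x_k,a_k}$ and $L_k'=L'_{x_k,a_k}$.

\subsection{Homogeneous spaces of solenoidal fields}

For an open set $G\subset\R^3$, let
$$X(G)=\big\{\vv\in L^{r^*}(\R^3;\R^3):\ \nabla\vv\in L^r(\R^3),\ \dive\vv=0,\ \vv=0\text{ a.e. outside }G\big\},$$
with norm $\|\nabla\vv\|_r$. This is a reflexive Banach space. The inequalities of Sobolev and Korn give $\|\vv\|_{r^*}+\|\nabla\vv\|_r\le C\|D\vv\|_r$ on $X(\R^3)$.

\begin{lemma}\label{lem-AL}
Let $I$ be a bounded interval and let $\vv_m\to\vv$ weakly in $L^r(I;X(G))$. Suppose that for each $\ph\in\cV(G)$ the functions $t\mapsto\int\vv_m(t)\cdot\ph$ are relatively compact in $L^r(I)$. Then $\vv_m\to\vv$ in $L^r(I\times B_R)$ for all $R$.
\end{lemma}

\begin{proof}
Suppose that $\ww\in X(G)$ is orthogonal to $\cV(G)$. Then ${\rm curl}\,\ww=0$ in $G$, and $\nabla\ww=0$ a.e. outside $G$. Hence $\ww$ is harmonic in $\R^3$, and so $\ww=0$. Choose a sequence $\ph_i$ which is dense in $\cV(G)$ for the norm of $L^{(r^*)'}$. For all $R,\kappa>0$ there is $N$ such that
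$$\|\ww\|_{L^r(B_R)}\le\kappa\|\nabla\ww\|_r+N\sum_{i\le N}\Big|\int\ww\cdot\ph_i\Big|\qquad\text{for all }\ww\in X(G).$$
Otherwise Rellich's theorem would produce $\ww\in X(G)$ with $\|\ww\|_{L^r(B_R)}=1$ which is orthogonal to every $\ph_i$. Apply this inequality to $\vv_m(t)-\vv(t)$, take the norm of $L^r(I)$, and let $m\to\infty$ and then $\kappa\to0$.
\end{proof}

\begin{lemma}\label{lem-X}
Let $\cE$ be as in {\rm(H2)} and put $X=X(\cE)$.
\begin{enumerate}[(i)]
\item $\cV(\cE)$ is dense in $X$ and in $X\cap L^2(\R^3)$.
\item Let $\ww\in X$ and $\Sigma\in L^{r'}(\R^3)$ satisfy $\int\ww\cdot\ph=\int\Sigma:\nabla\ph$ for all $\ph\in\cV(\cE)$. Then $\ww\in L^2(\R^3)$ and $\|\ww\|_2^2\le\|\Sigma\|_{r'}\|\nabla\ww\|_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\vv\in X$ and $\rho>1$, Lemma \ref{lem-L} and H\"older's inequality give
\begin{gather*}
\|\nabla(\vv-L_{0,\rho}\vv)\|_r\le C\|\nabla\vv\|_{L^r(\R^3\setminus B_\rho)}+C\|\vv\|_{L^{r^*}(\R^3\setminus B_\rho)},\\
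\|\vv-L_{0,\rho}\vv\|_2\le C\|\vv\|_{L^2(\R^3\setminus B_\rho)}.
\end{gather*}
So it suffices to approximate $L_{0,\rho}\vv$. This is a solenoidal field in $W_0^{1,r}$ of the bounded Lipschitz domain $B_{2\rho}\setminus\cT$. It is therefore a $W^{1,r}$-limit of fields in $\cV(B_{2\rho}\setminus\cT)$, see \cite[Section III.4]{Galdi}. These fields converge in $L^2$ as well, because $r^*>2$.

(ii) If $\ph\in\cV(\R^3)$, then $\ph-L\ph\in\cV(\cE)$. Hence
$$\Big|\int\ww\cdot\ph\Big|\le\|\Sigma\|_{r'}\|\nabla(\ph-L\ph)\|_r+\|\ww\|_{L^2(B_2)}\|L\ph\|_2\le C(\ww,\Sigma)\|\nabla\ph\|_r .$$
By the Hahn--Banach theorem there is $\Sigma_1\in L^{r'}(\R^3)$ with $\int\ww\cdot\ph=\int\Sigma_1:\nabla\ph$ for all $\ph\in\cV(\R^3)$. Put $\Sigma_2=\Sigma_1-(\Delta^{-1}\dive\dive\Sigma_1)\mathbb I\in L^{r'}(\R^3)$. The distribution $\ww+\dive\Sigma_2$ has zero curl and zero divergence. Its mollifications are harmonic and lie in $L^{r^*}+L^{r'}$, so it vanishes. Testing with $\zeta(\cdot/\rho)\ww$ gives
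$$\int_{B_\rho}|\ww|^2\le C\|\Sigma_2\|_{r'}\|\nabla\ww\|_r\qquad\text{for all }\rho .$$
Thus $\ww\in L^2$. By (i) we may now take $\ph=\ww$ in the hypothesis.
\end{proof}

\subsection{Convergence of the symmetric gradient}

We start with an elementary fact. Let the monotone maps $\bS^m$ converge locally uniformly to a continuous, strictly monotone map. Then
\begin{equation}\label{pointwise}
\big(\bS^m(A_m)-\bS^m(A)\big):(A_m-A)\to0\quad\Longrightarrow\quad A_m\to A .
\end{equation}
Indeed, if $|A_m-A|\ge\kappa>0$ and $N_m=(A_m-A)/|A_m-A|$, then the product is at least $\kappa(\bS^m(A+\kappa N_m)-\bS^m(A)):N_m$, and this has a positive lower limit.

Next we quote the part of the parabolic solenoidal Lipschitz truncation that we need. It is due to Breit, Diening and Schwarzacher \cite[Theorem 2.2 and Corollary 2.4]{BDS}.

\begin{proposition}\label{prop-BDS}
Let $Q_0=I\times B$, where $I$ is a bounded interval and $B\subset\R^3$ is a ball, and let $1<\sigma<\min\{r,r'\}$. Let the solenoidal fields $\zz_m$ be bounded in $L^\infty(I;L^\sigma(B))$, and tend to zero weakly in $L^r(I;W^{1,r}(B))$ and strongly in $L^\sigma(Q_0)$. Suppose that
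$$\partial_t\zz_m-\dive(H_m+G_m)+\nabla p_m=0\quad\text{in }Q_0,$$
where $H_m\to0$ weakly in $L^{r'}(Q_0)$ and $G_m\to0$ in $L^\sigma(Q_0)$. Then there are a cut-off function $0\le\chi\le1$, equal to $1$ on the concentric cylinder $\frac18Q_0$, and measurable sets $N_{m,j}$, such that for each $K\in L^{r'}(Q_0)$ and all large $j$,
$$\limsup_{m\to\infty}|N_{m,j}|\le C2^{-j},\qquad\limsup_{m\to\infty}\Big|\int_{Q_0\setminus N_{m,j}}\chi\,(H_m+K):\nabla\zz_m\Big|\le C2^{-j/r},$$
with $C$ independent of $j$.
\end{proposition}

\begin{corollary}\label{cor-BDS}
Let $1<\sigma<\min\{r,r'\}$. Let the solenoidal fields $\vv_m$ be bounded in $L^\infty(0,T;L^2(\Omega))\cap L^r(0,T;W^{1,r}(\Omega))$ and converge to $\vv$ in $L^r(Q)$. Suppose that
$$\partial_t\vv_m-\dive\bS(D\vv_m)+\nabla p_m=\Phi_m\quad\text{in }Q,\qquad\Phi_m\to\Phi\quad\text{in }L^\sigma(0,T;W^{-1,\sigma}(\Omega)).$$
Then $D\vv_m\to D\vv$ in measure on $Q$.
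\end{corollary}

\begin{proof}
It suffices to argue along subsequences, so let $\bS(D\vv_m)\to\overline\bS$ weakly in $L^{r'}(Q)$. Write $\Phi_m-\Phi=\dive G_m$ with $G_m\to0$ in $L^\sigma(Q)$. On any cylinder $Q_0\subset Q$, apply Proposition \ref{prop-BDS} with $\zz_m=\vv_m-\vv$, $H_m=\bS(D\vv_m)-\overline\bS$ and $K=\overline\bS-\bS(D\vv)$. It shows that the nonnegative functions $(\bS(D\vv_m)-\bS(D\vv)):D\zz_m$ tend to zero in measure on $\frac18Q_0$. Now use \eqref{pointwise}.
\end{proof}

After the blow-up we shall have no bound that is uniform in time, so Proposition \ref{prop-BDS} will not apply. We use the following substitute, proved in Appendix \ref{app-local}.

\begin{lemma}\label{lem-local}
Assume {\rm(S3)}. Let $I\times B$ be as above, $\sigma>1$ and $a_m\to0+$. Let the solenoidal fields $\vv_m$ be bounded in $L^r(I;W^{1,r}(B))$ and converge to $\vv$ in $L^r(I\times B)$. Suppose that
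$$\partial_t\vv_m-\dive\bS_{a_m}(D\vv_m)+\nabla p_m=\bg_m\quad\text{in }I\times B,$$
with $\bg_m$ bounded in $L^\sigma(I\times B)$. Then $D\vv_m\to D\vv$ in measure on $I\times B$.
\end{lemma}

\section{Proof of Theorem \ref{thm-small}}\label{sec-small}

Until the last paragraph of this section we assume only $\frac85<r<3$, (S1), (S2) and (H1). The results therefore apply to critical holes too.

\subsection{Uniform estimates}\label{sec-est}

The energy inequality, (S2), Korn's inequality and interpolation give
\begin{equation}\label{bounds}
\|\uu_\e\|_{L^\infty(0,T;L^2)}+\|\uu_\e\|_{L^r(0,T;W_0^{1,r}(\Omega))}+\|\uu_\e\|_{L^{5r/3}(Q)}+\|\bS(D\uu_\e)\|_{L^{r'}(Q)}\le C.
\end{equation}
We pass to a subsequence for which the first line of \eqref{conv} holds. Fix
$$1<\sigma<\min\Big\{\frac{5r}8,\frac32\Big\},\qquad Y:=L^\sigma(0,T;W^{-1,\sigma}(\Omega)).$$
Then $\sigma<\min\{r,r'\}$ and $2\sigma<\frac{5r}3$. Since $\sigma'>3$, the embedding $W_0^{1,\sigma'}(\Omega)\subset C(\overline\Omega)$ is compact. By \eqref{bounds} and H\"older's inequality,
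\begin{equation}\label{g-bound}
\bg_\e:=\ff-(\uu_\e\cdot\nabla)\uu_\e=\ff-\dive(\uu_\e\otimes\uu_\e)\quad\text{is bounded in }L^\sigma(Q).
\end{equation}
The set $O^\e=\bigcup_kO_k$ satisfies $|O^\e|\le C\bar a_\e^{\,r}\Lambda_\e\to0$.

Let $\UU_k(t,y)=\uu_\e(t,x_k+a_ky)$. We define the normalized drag $\bd_k(t)\in\R^3$ on the $k$-th hole by requiring, for all $\eta\in\R^3$,
\begin{equation}\label{dk}
\bd_k(t)\cdot\eta=-\int_{B_2}\bS_{a_k}(D\UU_k):\nabla L\eta\dy=-a_k^{r-3}\int_{O_k}\bS(D\uu_\e):\nabla L_k\eta\dx .
\end{equation}
Then $|\bd_k|^{r'}\le Ca_k^{r-3}\int_{O_k}|\bS(D\uu_\e)|^{r'}\dx$, so that
\begin{equation}\label{d-bound}
\|\bd\|_{L^{r'}(\nu_\e)}\le C.
\end{equation}
To a family $\mathbf h=(\mathbf h_k(t))$ we associate the force density
$$\mathcal R_\e\mathbf h=\sum_ka_k^{3-r}\,\mathbf h_k(t)\,\frac{\mathbf 1_{O_k}}{|O_k|}.$$
Since $L^1(\Omega)\subset W^{-1,\sigma}(\Omega)$, H\"older's inequality gives
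\begin{equation}\label{R-bound}
\|\mathcal R_\e\mathbf h\|_Y\le C\Lambda_\e^{1/\sigma'}\|\mathbf h\|_{L^\sigma(\nu_\e)}.
\end{equation}

\subsection{Momentum equations in the domain without holes}

Set $\mathcal L_\e\vp=\sum_kL_k\vp$ and $\bfe_\e=\sum_kL_k'\uu_\e$. Both vanish outside $O^\e$. By Lemma \ref{lem-L} and scaling, for almost every time,
\begin{equation}\label{e-bound}
\|\bfe_\e\|_2\le C\|\uu_\e\|_2,\qquad\|\nabla\bfe_\e\|_r\le C\|\nabla\uu_\e\|_r,\qquad\|\bfe_\e\|_r\le C\bar a_\e\|\nabla\uu_\e\|_r .
\end{equation}

\begin{proposition}\label{prop-extend}
There are $\mathbf G_\e\to0$ in $Y$ such that, for all solenoidal $\vp\in C_c^\infty([0,T)\times\Omega)$,
\begin{multline}\label{extended}
\int_Q-(\uu_\e-\bfe_\e)\cdot\partial_t\vp+\bS(D\uu_\e):\nabla\vp\dx\dt\\
=\langle\bg_\e-\mathcal R_\e\bd+\mathbf G_\e,\vp\rangle+\int_\Omega\uu_{0,\e}\cdot(\vp-\mathcal L_\e\vp)(0)\dx .
\end{multline}
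Moreover, $\uu_\e\to\uu$ in $L^q(Q)$ for $1\le q<\frac{5r}3$, and $\bg_\e\to\ff-\dive(\uu\otimes\uu)$ in $Y$.
\end{proposition}

\begin{proof}
The field $\vp-\mathcal L_\e\vp$ is an admissible test function for \eqref{NS}. In the term with the time derivative we use Lemma \ref{lem-L}(ii). In the viscous term we write $L_k\vp=L_k\langle\vp\rangle_{O_k}+L_k(\vp-\langle\vp\rangle_{O_k})$ and use \eqref{dk}. This gives \eqref{extended} with
$$\langle\mathbf G_\e,\vp\rangle=\sum_k\int_0^T\!\!\int_{O_k}\bS(D\uu_\e):\nabla L_k\big(\vp-\langle\vp\rangle_{O_k}\big)-\bg_\e\cdot L_k\vp\dx\dt .$$
By Lemma \ref{lem-L}(i), Poincar\'e's inequality on $O_k$ and the bound $\|\vp\|_\infty\le C\|\nabla\vp\|_{\sigma'}$,
$$|\langle\mathbf G_\e,\vp\rangle|\le C\Big(\|\bS(D\uu_\e)\|_{L^\sigma((0,T)\times O^\e)}+\|\bg_\e\|_{L^\sigma(0,T;L^1(O^\e))}\Big)\|\nabla\vp\|_{L^{\sigma'}(Q)}.$$
The bracket tends to zero by \eqref{bounds} and \eqref{g-bound}, because $|O^\e|\to0$. The Hahn--Banach theorem extends $\mathbf G_\e$ to an element of $Y$ with the same bound.

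The forces in \eqref{extended} are bounded in $Y$, by \eqref{g-bound}, \eqref{d-bound} and \eqref{R-bound}. Hence, for $\ph\in\cV(\Omega)$, the functions $t\mapsto\int(\uu_\e-\bfe_\e)\cdot\ph$ are bounded in $W^{1,\sigma}(0,T)$. Since $\bfe_\e\to0$ in $L^r(Q)$, Lemma \ref{lem-AL} with $G=\Omega$ gives $\uu_\e\to\uu$ in $L^r(Q)$. The remaining claims follow from \eqref{bounds} and $2\sigma<\frac{5r}3$.
\end{proof}

\subsection{Strong convergence of the stress tensor}

\begin{proposition}\label{prop-reduce}
Suppose that $\mathcal R_\e\bd\to\mathbf R$ strongly in $Y$. Then \eqref{conv} holds, and $\uu$ satisfies the integral identity of Definition \ref{def-weak} with $\mathbf R$ in place of $n\FF(\uu)$.
\end{proposition}

\begin{proof}
Put $\vv_\e=\uu_\e-\mathbb P\bfe_\e$. By \eqref{e-bound}, these solenoidal fields are bounded in $L^\infty(0,T;L^2)\cap L^r(0,T;W^{1,r})$ and converge to $\uu$ in $L^r(Q)$. The gradients $\nabla\bfe_\e$ are bounded in $L^r$ and vanish outside $O^\e$, so they tend to zero in $L^\sigma$. The same is then true of $\nabla\mathbb P\bfe_\e$. Since $\bS$ is uniformly continuous on bounded sets, $\bS(D\uu_\e)-\bS(D\vv_\e)$ tends to zero in measure. Being bounded in $L^{r'}(Q)$, it tends to zero in $L^\sigma(Q)$.

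In \eqref{extended} we may replace $\bfe_\e$ by $\mathbb P\bfe_\e$, because $\partial_t\vp$ is solenoidal. Thus
$$\partial_t\vv_\e-\dive\bS(D\vv_\e)+\nabla p=\bg_\e-\mathcal R_\e\bd+\mathbf G_\e+\dive\big(\bS(D\uu_\e)-\bS(D\vv_\e)\big)\quad\text{in }Q,$$
and the right-hand side converges strongly in $Y$. By Corollary \ref{cor-BDS}, $D\vv_\e\to D\uu$ in measure, and hence $D\uu_\e\to D\uu$ in measure. Vitali's theorem and Korn's inequality give the second line of \eqref{conv}, as well as $\bS(D\uu_\e)\to\bS(D\uu)$ in $L^1(Q)$. Since $\mathcal L_\e\vp(0)\to0$ in $L^2$, we can pass to the limit in \eqref{extended}.
\end{proof}

Now let $\Lambda_\e\to0$. By \eqref{d-bound} and \eqref{R-bound}, Proposition \ref{prop-reduce} applies with $\mathbf R=0$. Along a further subsequence, $\uu_\e(\tau)\to\uu(\tau)$ in $L^2$ for almost all $\tau$. Since $\bS(D\uu_\e):D\uu_\e\ge0$, the energy inequality passes to the limit by Fatou's lemma. This proves Theorem \ref{thm-small}.

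\section{The exterior problem}\label{sec-ext}

In this section $\frac65<r<3$, (S1)--(S3) hold, and $X=X(\cE)$. The solenoidal fields that satisfy the second line of \eqref{ext} form the affine space
$$X_\xi=\xi-L\xi+X .$$
The map $\bS_\infty$ is continuous and positively homogeneous of degree $r-1$, with $|\bS_\infty(A)|\le c_0|A|^{r-1}$ and $\bS_\infty(A):A\ge c_1|A|^r$. For each $\kappa>0$ there is $C_\kappa$ such that
$$|A-B|^r\le\kappa(|A|^r+|B|^r)+C_\kappa(\bS_\infty(A)-\bS_\infty(B)):(A-B).$$
Indeed, by homogeneity it is enough to consider the compact set where $|A|^r+|B|^r=1$ and $|A-B|^r\ge\kappa$, and there strict monotonicity applies. Together with Korn's inequality we get, for $\UU\in X_\xi$, $\VV\in X_\eta$ and every $\kappa>0$,
\begin{equation}\label{unif-mono}
\begin{gathered}
\|\nabla(\UU-\VV)\|_r^r\le\kappa\big(\|\nabla\UU\|_r^r+\|\nabla\VV\|_r^r\big)+C_\kappa\,\mathcal D(\UU,\VV),\\
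\mathcal D(\UU,\VV):=\int\big(\bS_\infty(D\UU)-\bS_\infty(D\VV)\big):D(\UU-\VV)\dy\ge0 .
\end{gathered}
\end{equation}

\subsection{Steady flows and their drag}

\begin{proposition}\label{prop-ext}
Problem \eqref{ext} has a unique solution, and $\xi\mapsto\WW_\xi-\xi$ is continuous from $\R^3$ to $X(\R^3)$. Formula \eqref{drag} defines a vector $\FF(\xi)$, and
\begin{equation}\label{drag2}
\FF(\xi)\cdot\eta=-\int_{B_2}\bS_\infty(D\WW_\xi):\nabla L\eta\dy .
\end{equation}
The map $\FF$ is continuous, strictly monotone and positively homogeneous of degree $r-1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-X}(i), problem \eqref{ext} means that $\WW_\xi\in X_\xi$ and $\int\bS_\infty(D\WW_\xi):\nabla\ph=0$ for all $\ph\in X$. The associated operator $X\to X^*$ is continuous, coercive and strictly monotone. The Browder--Minty theorem gives existence and uniqueness, and uniqueness gives $\WW_{\lambda\xi}=\lambda\WW_\xi$ for $\lambda\ge0$.

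Testing with $\WW_\eta-\eta+L\eta\in X$ shows that the right-hand sides of \eqref{drag} and \eqref{drag2} agree. The latter is linear in $\eta$, so $\FF$ is well defined, and it is homogeneous. From
$$c_1\|D\WW_\xi\|_r^r\le\FF(\xi)\cdot\xi,\qquad|\FF(\xi)|\le C\|D\WW_\xi\|_r^{r-1}$$
we get $\|\nabla\WW_\xi\|_r\le C|\xi|$ and $|\FF(\xi)|\le C|\xi|^{r-1}$. Finally, \eqref{drag} gives
$$\mathcal D(\WW_\xi,\WW_\eta)=(\FF(\xi)-\FF(\eta))\cdot(\xi-\eta).$$
The right-hand side tends to zero as $\eta\to\xi$, so the continuity statements follow from \eqref{unif-mono}. If it vanishes, then $\WW_\xi-\WW_\eta$ is constant and zero on $\cT$, whence $\xi=\eta$.
\end{proof}

\subsection{A Liouville theorem for ancient flows}

Liouville theorems for the linear Stokes system in exterior domains were proved in \cite{JSS,Abe}. In the nonlinear theorem below, the difference $\UU-\WW_\xi$ is not known to be square integrable, so the direct energy estimate is not available. However, the equation forces the time increments of $\UU$ to lie in $L^2$, and we apply the energy method to them.

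\begin{theorem}\label{thm-Liouville}
Let $\xi\in\R^3$ and $M>0$. Let $\UU:(-\infty,0)\to X_\xi$ be measurable and satisfy
\begin{gather*}
\partial_s\UU-\dive\bS_\infty(D\UU)+\nabla p=0\quad\text{in }(-\infty,0)\times\cE,\\
\int_{-\ell}^0\|\nabla\UU(s)\|_r^r\ds\le M\ell\quad\text{for all }\ell\ge1 .
\end{gather*}
Then $\UU(s)=\WW_\xi$ for almost all $s<0$.
\end{theorem}

\begin{proof}
Fix $h>0$. Put $\ww(s)=\UU(s)-\UU(s-h)\in X$ and $E(s)=\|\nabla\UU(s)\|_r^r$.

\smallskip
\emph{Step 1: the increments have finite energy.} Integrating the equation in time gives, for almost all $s<0$ and all $\ph\in\cV(\cE)$,
$$\int\ww(s)\cdot\ph\dy=-\int\Big(\int_{s-h}^s\bS_\infty(D\UU)\,{\rm d}\tau\Big):\nabla\ph\dy .$$
The exceptional set of times can be chosen independently of $\ph$, by separability. Lemma \ref{lem-X}(ii) and H\"older's inequality give $\ww(s)\in L^2(\R^3)$ and
\begin{equation}\label{increment}
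\|\ww(s)\|_2^2\le c_0h^{1/r}\Big(\int_{s-h}^sE\,{\rm d}\tau\Big)^{1/r'}\|\nabla\ww(s)\|_r .
\end{equation}
Let $V=X\cap L^2$. By \eqref{increment}, $\ww\in L^r(-\ell,0;V)$ for all $\ell$. By the equation and Lemma \ref{lem-X}(i), $\partial_s\ww\in L^{r'}(-\ell,0;V^*)$. We use the chain rule in the evolution triple formed by $V$, its closure in $L^2$, and $V^*$; see \cite[Proposition 23.23]{Zei}. It shows that $e(s)=\frac12\|\ww(s)\|_2^2$ has a locally absolutely continuous representative, with
\begin{equation}\label{contraction}
e'(s)=-\mathcal D\big(\UU(s),\UU(s-h)\big)\le0 .
\end{equation}

\emph{Step 2: the increments vanish.} Let
$$\Gamma=\Big\{s<0:\ E(s)+E(s-h)+\int_{s-h}^sE\,{\rm d}\tau\le4(2+h)M\Big\},$$
with the exceptional times of Step 1 removed. For $\ell\ge\max\{1,h\}$, the function in this definition has integral at most $2(2+h)M\ell$ over $(-\ell,0)$. Hence $|\Gamma\cap(-\ell,0)|\ge\ell/2$, and $\Gamma$ has infinite measure. By \eqref{increment},
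\begin{equation}\label{on-Gamma}
e(s)\le C\|\nabla\ww(s)\|_r\le C'\qquad\text{for }s\in\Gamma,
\end{equation}
with constants depending on $M$ and $h$. As $e$ is nonincreasing and $\Gamma$ is unbounded, $e\le C'$ on $(-\infty,0)$. Then \eqref{contraction} shows that $\mathcal D(\UU(s),\UU(s-h))$ is integrable over $(-\infty,0)$.

Since $\Gamma$ has infinite measure, there are $s_j\in\Gamma$ with $s_j\to-\infty$ and $\mathcal D(\UU(s_j),\UU(s_j-h))\to0$. By \eqref{unif-mono} and the definition of $\Gamma$, we have $\|\nabla\ww(s_j)\|_r\to0$. By \eqref{on-Gamma}, $e(s_j)\to0$. The function $e$ is nonnegative and nonincreasing, so $e\equiv0$.

As $h$ was arbitrary, $\UU$ does not depend on $s$. It therefore solves \eqref{ext}, and $\UU=\WW_\xi$.
\end{proof}

\section{Proof of Theorem \ref{thm-crit}}\label{sec-crit}

We keep the notation and the subsequence of Section \ref{sec-est}. We say that a family of functions on $(0,T)\times K_\e$ tends to zero \emph{in $\nu_\e$-measure} if, for every $\lambda>0$, the measure of the set where its modulus exceeds $\lambda$ tends to zero.

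The cells are disjoint, and $|\cC_k|\ge\theta a_k^{3-r}$ for $k\in K_\e^\theta$. So Jensen's inequality gives, for $\vv\in L^r(Q)$,
\begin{equation}\label{cell}
\sum_{k\in K_\e^\theta}a_k^{3-r}\int_0^T|[\vv]_k|^r\dt\le\theta^{-1}\|\vv\|_{L^r(Q)}^r .
\end{equation}
Consequently, for all $\lambda,\theta>0$,
\begin{equation}\label{tight}
\limsup_{\e\to0}\nu_\e\big\{|[\vv]_k(t)|>\lambda\big\}\le T\,b(\theta)+\theta^{-1}\lambda^{-r}\|\vv\|_{L^r(Q)}^r .
\end{equation}
Note also that
\begin{equation}\label{ratio}
\rho_k/a_k\ge\theta^{1/3}\,\bar a_\e^{-r/3}\to\infty\qquad\text{for }k\in K_\e^\theta .
\end{equation}

\subsection{Blow-up around a typical hole}

The next proposition contains part (ii) of Theorem \ref{thm-crit}.

\begin{proposition}\label{prop-blowup}
For every $R\ge2$, the functions
$$\Delta_k(t):=\min\Big\{1,\ \|\UU_k(t)-\WW_{[\uu]_k(t)}\|_{W^{1,1}(B_R)}+\big|\bd_k(t)-\FF([\uu]_k(t))\big|\Big\}$$
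tend to zero in $\nu_\e$-measure.
\end{proposition}

\begin{proof}
Extend $\Delta_k$ by zero to $t\le0$ and put $\overline\Delta_k(t)=\int_{-1}^0\Delta_k(t+a_k^rs)\ds$. By Fubini's theorem,
$$\int\overline\Delta\,{\rm d}\nu_\e\ge\int\Delta\,{\rm d}\nu_\e-\bar a_\e^{\,r}\Lambda_\e .$$
Suppose that the claim is false. Since $\overline\Delta\le1$ and $\nu_\e$ has bounded mass, there is $\kappa>0$ such that, along a subsequence,
\begin{equation}\label{contra}
\nu_\e\{\overline\Delta\ge\kappa\}\ge\kappa .
\end{equation}

\emph{Step 1: choice of a hole and a time.} Define, for $t\in(0,T)$,
$$E_k(t)=a_k^{r-3}\int_{\cC_k}|\nabla\uu_\e|^r\dx,\qquad\gamma_k(t)=a_k^{r\sigma-3}\int_{\cC_k}|\bg_\e|^\sigma\dx,$$
and extend both by zero. By \eqref{bounds} and \eqref{g-bound},
\begin{equation}\label{E-gamma}
\int E\,{\rm d}\nu_\e\le C,\qquad\int\gamma\,{\rm d}\nu_\e\le C\,\bar a_\e^{\,r(\sigma-1)}\to0 .
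\end{equation}
The second estimate is the reason why inertia plays no role at the scale of the holes. To measure the variation of the surrounding stream, put, for $\ell\ge1$,
$$\omega_k^\ell(t)=\int_{-\ell}^0\big|[\uu_\e]_k(t+a_k^rs)-[\uu]_k(t)\big|^r+\big|[\uu]_k(t+a_k^rs)-[\uu]_k(t)\big|^r\ds .$$
For fixed $\ell$ and $\theta$ we have
\begin{equation}\label{omega}
\sum_{k\in K_\e^\theta}a_k^{3-r}\int_0^T\omega_k^\ell\dt\to0 .
\end{equation}
To see this, compare $\uu_\e$ and $\uu$ with a field $\psi\in C_c(Q;\R^3)$. By \eqref{cell}, the uniform continuity of $\psi$, and the convergence $\uu_\e\to\uu$ in $L^r(Q)$, the upper limit in \eqref{omega} is at most $C\ell\theta^{-1}\|\uu-\psi\|_{L^r(Q)}^r$. This can be made arbitrarily small.

Let $\mathcal Mh(t)=\sup_{\tau>0}\frac1\tau\int_{t-\tau}^t|h|$ be the backward maximal function. We apply its weak $(1,1)$ inequality for each $k$, and use \eqref{E-gamma}, \eqref{cell} and (H3). It follows that we can fix $\theta$ small and then $M$ large so that, for small $\e$, the conditions
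\begin{equation}\label{good}
k\in K_\e^\theta,\qquad t\ge1/M,\qquad\mathcal ME_k(t)\le M,\qquad|[\uu]_k(t)|\le M
\end{equation}
hold outside a set of $\nu_\e$-measure at most $\kappa/2$. By \eqref{contra}, \eqref{E-gamma} and \eqref{omega}, we can then choose $\e_j\to0$ and pairs $(t_j,k_j)$ which satisfy \eqref{good} and
\begin{equation}\label{choice}
\overline\Delta_{k_j}(t_j)\ge\kappa,\qquad\mathcal M\gamma_{k_j}(t_j)\le1/j,\qquad\omega_{k_j}^j(t_j)\le1/j .
\end{equation}
We may assume that $[\uu]_{k_j}(t_j)$ converges to some $\xi\in\R^3$.

\smallskip
\emph{Step 2: rescaling.} Write $\hat a_j=a_{k_j}$ and $R_j=\rho_{k_j}/\hat a_j$, and define
$$\VV_j(s,y)=\uu_{\e_j}(t_j+\hat a_j^rs,\,x_{k_j}+\hat a_jy),\qquad\mathbf h_j(s,y)=\hat a_j^r\,\bg_{\e_j}(t_j+\hat a_j^rs,\,x_{k_j}+\hat a_jy).$$
The field $\VV_j$ is solenoidal and vanishes on $\cT$. Since $\cC_{k_j}$ meets no other hole,
\begin{equation}\label{rescaled}
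\partial_s\VV_j-\dive\bS_{\hat a_j}(D\VV_j)+\nabla p_j=\mathbf h_j\quad\text{in }(-t_j\hat a_j^{-r},0)\times(B_{R_j}\setminus\cT).
\end{equation}
By \eqref{ratio} and \eqref{good}, these domains exhaust $(-\infty,0)\times\cE$. Let
$$\xi_j(s)=\langle\VV_j(s)\rangle_{B_{R_j}}=[\uu_{\e_j}]_{k_j}(t_j+\hat a_j^rs),\qquad\tilde\xi_j(s)=[\uu]_{k_j}(t_j+\hat a_j^rs).$$
For every $\ell$, \eqref{good} and \eqref{choice} give
\begin{equation}\label{rescaled-bounds}
\int_{-\ell}^0\!\int_{B_{R_j}}|\nabla\VV_j|^r\le M\ell,\qquad\int_{-\ell}^0\!\int_{B_{R_j}}|\mathbf h_j|^\sigma\to0,\qquad\xi_j,\,\tilde\xi_j\to\xi\ \text{ in }L^r(-\ell,0).
\end{equation}

\emph{Step 3: compactness.} For large $j$ set $\ZZ_j=L_{0,R_j/2}(\VV_j-\xi_j)+L\xi_j$. Then $\ZZ_j(s)\in X(\cE)$ and
$$\VV_j=\xi_j-L\xi_j+\ZZ_j\quad\text{in }B_{R_j/2}.$$
By Lemma \ref{lem-L}(i) and Poincar\'e's inequality on $B_{R_j}$,
$$\|\nabla\ZZ_j(s)\|_r\le C\|\nabla\VV_j(s)\|_{L^r(B_{R_j})}+C|\xi_j(s)| .$$
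After a diagonal extraction, $\ZZ_j\to\ZZ$ weakly in $L^r(-\ell,0;X(\cE))$ for all $\ell$. Let $\ph\in\cV(\cE)$. By \eqref{rescaled} and \eqref{rescaled-bounds}, the functions $s\mapsto\int\VV_j\cdot\ph$ are bounded in $W^{1,\sigma}(-\ell,0)$ for large $j$. Since $\xi_j$ converges strongly, the functions $s\mapsto\int\ZZ_j\cdot\ph$ are relatively compact in $L^r(-\ell,0)$. Lemma \ref{lem-AL} gives
$$\VV_j\to\UU:=\xi-L\xi+\ZZ\quad\text{in }L^r((-\ell,0)\times B_\rho),\qquad\text{for all }\ell,\rho .$$
By lower semicontinuity, $\int_{-\ell}^0\|\nabla\UU\|_r^r\ds\le M\ell$.

Lemma \ref{lem-local} applies on $(-\ell,0)\times B$ for every ball $B\subset\cE$. On $\cT$, both $D\VV_j$ and $D\UU$ vanish almost everywhere. Hence $D\VV_j\to D\UU$ in measure on each set $(-\ell,0)\times B_\rho$. By (S3), Vitali's theorem and Korn's inequality in $B_\rho$,
\begin{equation}\label{strong-local}
\begin{aligned}
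\VV_j&\to\UU&&\text{in }L^\sigma(-\ell,0;W^{1,\sigma}(B_\rho)),\\
\bS_{\hat a_j}(D\VV_j)&\to\bS_\infty(D\UU)&&\text{in }L^1((-\ell,0)\times B_\rho).
\end{aligned}
\end{equation}

\emph{Step 4: conclusion.} Passing to the limit in \eqref{rescaled}, we see that $\UU$ satisfies the hypotheses of Theorem \ref{thm-Liouville}. Therefore $\UU=\WW_\xi$. By \eqref{strong-local}, \eqref{dk} and \eqref{drag2},
$$\int_{-1}^0\|\VV_j(s)-\WW_\xi\|_{W^{1,1}(B_R)}+\big|\bd_{k_j}(t_j+\hat a_j^rs)-\FF(\xi)\big|\ds\to0 .$$
Moreover, $\tilde\xi_j\to\xi$ in measure on $(-1,0)$, and $\WW_\eta$ and $\FF(\eta)$ depend continuously on $\eta$. Hence $\overline\Delta_{k_j}(t_j)\to0$, which contradicts \eqref{choice}.
\end{proof}

\subsection{Convergence of the friction force}

\begin{proposition}\label{prop-friction}
$\mathcal R_\e\bd\to n\FF(\uu)$ strongly in $Y$.
\end{proposition}

\begin{proof}
Choose $\psi^i\in C_c(Q;\R^3)$ with $\psi^i\to\uu$ in $L^r(Q)$, and write $\psi_k^i(t)=\psi^i(t,x_k)$. For every continuous function $\Psi$ on $\R^3$ and every $\lambda>0$,
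\begin{equation}\label{replace}
\lim_{i\to\infty}\limsup_{\e\to0}\nu_\e\big\{|\Psi([\uu]_k)-\Psi(\psi_k^i)|>\lambda\big\}=0 .
\end{equation}
Indeed, $[\psi^i]_k-\psi_k^i\to0$ uniformly as $\e\to0$, because $\max_k\rho_k\to0$. So for the identity map, \eqref{replace} follows from (H3) and \eqref{tight} with $\vv=\uu-\psi^i$. By \eqref{tight} with $\vv=\uu$, the vectors $[\uu]_k$ stay bounded outside sets of arbitrarily small measure. The general case follows, since $\Psi$ is uniformly continuous on bounded sets.

By (H2) and dominated convergence in time,
$$\lim_{\e\to0}\int|\FF(\psi_k^i)|^{r'}{\rm d}\nu_\e=\int_Qn\,|\FF(\psi^i)|^{r'}\dx\dt\le C,$$
with $C$ independent of $i$. In view of \eqref{d-bound}, the differences $\bd_k-\FF(\psi_k^i)$ are thus asymptotically bounded in $L^{r'}(\nu_\e)$. They are small in measure by Proposition \ref{prop-blowup} and \eqref{replace}. As $\sigma<r'$, they are small in $L^\sigma(\nu_\e)$, and \eqref{R-bound} gives
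$$\lim_{i\to\infty}\limsup_{\e\to0}\big\|\mathcal R_\e\bd-\mathcal R_\e\big(\FF(\psi_k^i)\big)\big\|_Y=0 .$$

For fixed $i$ and $t$, (H2) shows that $\mathcal R_\e(\FF(\psi_k^i))(t)\to n\FF(\psi^i(t))$ weakly-$*$ as measures on $\overline\Omega$. The total variations are bounded uniformly in $t$. Since the embedding $W_0^{1,\sigma'}(\Omega)\subset C(\overline\Omega)$ is compact, the convergence is strong in $W^{-1,\sigma}(\Omega)$. By dominated convergence it holds in $Y$. Finally, $n\FF(\psi^i)\to n\FF(\uu)$ in $L^{r'}(Q)$ as $i\to\infty$.
\end{proof}

Propositions \ref{prop-friction} and \ref{prop-reduce} give \eqref{conv} and the weak formulation of \eqref{Br}.

\subsection{The energy inequality}

As in Section \ref{sec-small}, the kinetic energy converges for almost every time along a subsequence, and the work of $\ff$ converges. So it suffices to prove, for each $\tau\in(0,T)$, that
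\begin{equation}\label{liminf}
\liminf_{\e\to0}\int_0^\tau\!\!\int_\Omega\bS(D\uu_\e):D\uu_\e\ge\int_0^\tau\!\!\int_\Omega\bS(D\uu):D\uu+n\FF(\uu)\cdot\uu .
\end{equation}
Fix $\theta>0$ and $R\ge2$, and let $\mathcal N_\e$ be the union of the balls $B(x_k,Ra_k)$ with $k\in K_\e^\theta$. By \eqref{ratio}, these balls lie in their cells for small $\e$, so they are disjoint. Also $|\mathcal N_\e|\to0$. By Fatou's lemma, the region outside $\mathcal N_\e$ contributes at least $\int_0^\tau\int_\Omega\bS(D\uu):D\uu$ to the left-hand side of \eqref{liminf}.

For the region inside, let $H$ be a compactly supported Lipschitz function on $\mathbb M$ with $0\le H(A)\le\bS_\infty(A):A$. Since $\bS_a(A):A\ge0$, hypothesis (S3) gives $\bS_a(A):A\ge H(A)-o(1)$ as $a\to0$, uniformly in $A$. Hence
$$\int_0^\tau\!\!\int_{\mathcal N_\e}\bS(D\uu_\e):D\uu_\e\ge\sum_{k\in K_\e^\theta}a_k^{3-r}\int_0^\tau\!\!\int_{B_R}H(D\UU_k)\dy\dt-o(1).$$
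The function $\Psi(\xi)=\int_{B_R}H(D\WW_\xi)\dy$ is bounded and continuous. By Proposition \ref{prop-blowup}, we may replace the inner integral by $\Psi([\uu]_k)$ at the cost of an error $o(1)$. By \eqref{replace} and (H2), the lower limit of the resulting sum is at least
$$\int_0^\tau\!\!\int_\Omega n\,\Psi(\uu)\dx\dt-T\|\Psi\|_\infty\,b(\theta).$$
Let $\theta\to0$. Then let $R\to\infty$ and let $H(A)$ increase to $\bS_\infty(A):A$. By \eqref{drag}, $\Psi(\xi)$ increases to $\FF(\xi)\cdot\xi$, and \eqref{liminf} follows by monotone convergence. The proof of Theorem \ref{thm-crit} is complete.

\begin{appendices}

\section{Proof of Lemma \ref{lem-local}}\label{app-local}

We use bounded test functions, an idea that goes back to Boccardo and Murat \cite{BocM} and that Wolf \cite{Wolf} combined with a local decomposition of the pressure. Here the harmonic part of the pressure is removed by the mean value property.

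It suffices to argue along subsequences. So let $\bS_{a_m}(D\vv_m)\to\overline\bS$ weakly in $L^{r'}$ and $\bg_m\to\bg$ weakly in $L^\sigma$. Put $\zz_m=\vv_m-\vv$ and $H_m=\bS_{a_m}(D\vv_m)-\overline\bS$. Extend $H_m$ and $\bg_m-\bg$ by zero to $I\times\R^3$, and define
$$\widehat H_m=H_m-(\Delta^{-1}\dive\dive H_m)\,\mathbb I,\qquad\Gamma_m=\dive\widehat H_m+\mathbb P(\bg_m-\bg).$$
Then $\widehat H_m$ is bounded in $L^{r'}$, and $\mathbb P(\bg_m-\bg)$ is bounded in $L^\sigma$. The distribution $\partial_t\zz_m-\Gamma_m$ has zero divergence and zero curl in $I\times B$. It is therefore harmonic in the space variable.

Let $B'\Subset B$ be a ball, and let $\varrho$ be a fixed radial mollifier on $\R^3$ whose radius is less than ${\rm dist}(B',\partial B)$. Convolution with $\varrho$ leaves $\partial_t\zz_m-\Gamma_m$ unchanged in $I\times B'$. Hence $\ww_m=\zz_m-\varrho*\zz_m$ satisfies
\begin{equation}\label{no-pressure}
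\partial_t\ww_m=\dive\widehat H_m+\mathbf b_m\quad\text{in }\mathcal D'(I\times B'),\qquad\mathbf b_m:=\mathbb P(\bg_m-\bg)-\varrho*\Gamma_m,
\end{equation}
now for all test functions, solenoidal or not. On $I\times B'$, the fields $\mathbf b_m$ are bounded in $L^1$, we have $\dive\ww_m=0$, and both $\ww_m$ and $\nabla\ww_m-\nabla\zz_m$ tend to zero in $L^r$.

Given $\kappa\in(0,1)$, choose a smooth $\beta:[0,\infty)\to[0,1]$ with $\beta=1$ near $0$, $\beta=0$ on $[\kappa,\infty)$ and $|s\beta'(s)|\le\kappa$. A slowly varying function of $\log s$ will do. Let $J(\ww)=\int_0^{|\ww|}s\beta(s)\ds$, so that $J'(\ww)=\beta(|\ww|)\ww$. With $\beta_m=\beta(|\ww_m|)$ we have
$$0\le J(\ww_m)\le|\ww_m|,\qquad|J'(\ww_m)|\le\kappa,\qquad\big|\nabla\big(J'(\ww_m)\big)-\beta_m\nabla\ww_m\big|\le\kappa|\nabla\ww_m| .$$
Let $0\le\chi\in C_c^\infty(I\times B')$. Testing \eqref{no-pressure} with $\chi J'(\ww_m)$ gives
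$$\iint\chi\,\widehat H_m:\nabla\big(J'(\ww_m)\big)=\iint J(\ww_m)\,\partial_t\chi-\widehat H_m:\big(J'(\ww_m)\otimes\nabla\chi\big)+\chi\,\mathbf b_m\cdot J'(\ww_m).$$
This is justified by mollifying \eqref{no-pressure} in space and time, because $J'$ and $J''$ are bounded and continuous. Since $\dive\ww_m=0$, we have $\widehat H_m:\nabla\ww_m=H_m:\nabla\ww_m$. It follows that
$$\limsup_{m\to\infty}\Big|\iint\chi\beta_m\,H_m:\nabla\zz_m\Big|\le C\kappa,$$
with $C$ independent of $\kappa$.

Now consider
$$\Theta_m:=\big(\bS_{a_m}(D\vv_m)-\bS_{a_m}(D\vv)\big):D\zz_m=H_m:\nabla\zz_m+\big(\overline\bS-\bS_{a_m}(D\vv)\big):\nabla\zz_m\ge0 .$$
We have $\beta_m=1$ outside sets whose measure tends to zero. So $\chi\beta_m(\overline\bS-\bS_{a_m}(D\vv))$ converges strongly in $L^{r'}$, by dominated convergence, while $\nabla\zz_m\to0$ weakly in $L^r$. Therefore
$$\limsup_{m\to\infty}\iint\chi\min\{1,\Theta_m\}\le\limsup_{m\to\infty}\iint\chi\beta_m\Theta_m\le C\kappa .$$
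As $\kappa$, $\chi$ and $B'$ are arbitrary, $\Theta_m\to0$ in measure on $I\times B$. The lemma follows from \eqref{pointwise}. \qed

\section{Proof of Corollary \ref{cor-random}}

We show that, almost surely, (H1)--(H3) hold once finitely many $N$ are discarded. Let $2^m<N\le2^{m+1}$, so that $a\le(\Lambda2^{-m})^{1/(3-r)}$. The probability that two of the first $2^{m+1}$ points are closer than $4(\Lambda2^{-m})^{1/(3-r)}$ is at most $C\,2^{m(2-\frac3{3-r})}$. This is summable in $m$, since $r>\frac32$. The Borel--Cantelli lemma gives (H1).

By the strong law of large numbers, $\frac1N\sum_{k\le N}\delta_{x_k}\to n_0\dx$ almost surely. In particular, the proportion of points within a distance $o(1)$ of $\partial\Omega$ tends to zero. This gives (H2) with $n=\Lambda n_0$.

Let $\theta<1$ and $k\in K_\e\setminus K_\e^\theta$. Then $x_k$ lies within the distance $l_m=2(\theta\Lambda2^{-m})^{1/3}$ of $\partial\Omega$ or of another point. Points of the first kind are negligible, as we have just seen. Let $P_m$ be the number of pairs $j<k\le2^{m+1}$ with $|x_j-x_k|<l_m$. Given $x_j$, this event has probability at most $C\theta2^{-m}$, and the events for disjoint pairs are independent. Hence
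$$\mathbb E\,P_m\le C\theta2^m,\qquad{\rm Var}\,P_m\le C\big(4^m2^{-m}+8^m4^{-m}\big)\le C2^m .$$
Chebyshev's inequality and the Borel--Cantelli lemma give $\limsup_m2^{-m}P_m\le C\theta$ almost surely. Thus, almost surely, $b(\theta)\le C\theta$ for all rational $\theta\in(0,1)$. Since $b$ is nondecreasing, (H3) follows. \qed

\end{appendices}

\end{document}
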